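\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TT}{The Transitivity Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{{\bf C}}
\newcommand{\K}{{\bf K}}
\newcommand{\bx}{{\bar x}}
\newcommand{\ba}{{\bar a}}
\newcommand{\be}{{\bar e}}
\newcommand{\bo}{{\bar 0}}
\newcommand{\hG}{{\widehat G}}
\newcommand{\vi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\reg}{reg}

\title{Shears and a short proof of the Transitivity Theorem
for the hypersurfaces $uv=p(x_1,\dots,x_k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaliman and Zaidenberg proved that the automorphism group of a complex
hypersurface $uv=p(x_1,\dots,x_k)$, where $k\ge 2$ and $p$ is non-constant,
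is $m$-transitive on the smooth locus for every $m$. We give a direct proof:
three explicit automorphisms bring any $m$ distinct smooth points to a
standard position. The first is generic, and the other two are found by
Lagrange interpolation.

As a consequence, any two $m$-tuples of distinct smooth points are related
by a product of five shears, independently of $m$, $k$ and $p$. The proof
works over every algebraically closed field.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An action is called {\it $m$-transitive} if it is transitive on ordered
$m$-tuples of distinct points. The classical example of an action with this
property for all $m$ is that of $\Aut\C^n$ on $\C^n$, $n\ge 2$. Kaliman and
Zaidenberg \cite[\S5]{KaZa} found many more.

\begin{TT}
Suppose that $k\ge 2$ and that $p\in\C[x_1,\dots,x_k]$ is non-constant.
Then for every $m\ge 1$ the automorphism group of the hypersurface
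$X=\{uv=p(x_1,\dots,x_k)\}\subset\C^{k+2}$ is $m$-transitive on the smooth
locus $\reg X$.
\end{TT}

The divisor $p=0$ may be singular, reducible or non-reduced. In the precise
form of the theorem \cite[Thm.~5.1]{KaZa}, the group $\Aut X$ is replaced by
a subgroup $\hG$ generated by certain additive group actions; its definition
is recalled in section~1.

We know of two routes to this result. The original one
\cite[Lemmas 5.1--5.6]{KaZa} involves three inductions. The first, on the
number of points, moves them off a coordinate hyperplane. The second, on the
dimension, gives multiple transitivity on $\C^k$, which is then lifted to
each level $v=c\ne0$ of $X$. The third, on the number of occupied levels,
gathers all the points in the level $u=1$. Arzhantsev, Kuyumzhiyan and
Zaidenberg \cite[\S3]{AKZ} extended this scheme to suspensions over more
general varieties; see also \cite{KuMa,Is} and the survey \cite{Ar}.
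On the second route one checks ordinary transitivity and applies the general
theorem of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg
\cite[Thm.~0.1]{AFKKZ}. It says that for an irreducible affine variety of
dimension at least two in characteristic zero, the group generated by all
additive group actions is $m$-transitive on the smooth locus for every $m$ as
soon as it is transitive there. The work then lies in the proof of that
theorem, which rests on a theory of orbits of algebraically generated groups.

\smallskip
{\it Can one write down the required automorphism in a fixed number of
steps, treating all the points at once?}
\smallskip

\noindent One can, if the points are spread over different levels of $v$
rather than gathered in one. Write $\bx=(x_1,\dots,x_k)$ and fix distinct
non-zero numbers $c_1,\dots,c_m$. Three automorphisms put the $i$-th point,
for all $i$ simultaneously, in the successive positions
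$$
u\ne0,\qquad\quad v=c_i,\qquad\quad (\bx,v)=(\bo,c_i).
$$
The last condition determines a unique point of $X$, and the theorem
follows. There is no induction and no appeal to any earlier transitivity
result, even for $\C^k$. We use only the Jacobian criterion, Lagrange
interpolation, the existence of roots of polynomials, and the choice of a
vector outside finitely many proper subvarieties.

The tools are not new. Our automorphisms are among the lifted actions of
\cite[Lemma 5.1, Example 5.1]{KaZa}, and our first step is a simultaneous
version of \cite[Lemmas 5.3, 5.4]{KaZa}. Interpolation by shears along a
generic direction is classical in affine space; see \cite{Je,Ka} and
\cite[Lemma 5.5]{KaZa}. Separating the points by one coordinate and then
interpolating in that coordinate is the usual method for the surfaces
$uv=p(x)$ \cite[\S3]{AKZ}, \cite{An}, and it also appears for real suspensions
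in \cite[\S4]{KuMa}. What we add is the observation that a single shear can
give $v$ arbitrary prescribed values at the given points
(Lemma~\ref{second}), together with the resulting three-step normal form.

Section~1 contains the formulas for the shears, and section~2 the proof.

\section{Shears of the hypersurfaces $uv=p(x_1,\dots,x_k)$}

\noindent{\bf Conventions.} From now on $\K$ is an algebraically closed field
of any characteristic, $\K_+$ is its additive group, $k\ge2$, and
$p\in\K[x_1,\dots,x_k]$ has degree $d\ge1$. Put $F=uv-p(\bx)$ and
$X=F^{-1}(0)\subset\K^{k+2}$. The polynomial $F$ is irreducible, since it is
linear in $u$ with coprime coefficients. By the Jacobian criterion, a point
$(\bx,u,v)\in X$ is singular iff $u=v=0$ and the differential $d_\bx p$
vanishes.

Recall that for distinct points $z_1,\dots,z_m$ of an affine space and any
$t_1,\dots,t_m\in\K$ there is a polynomial $f$ of degree less than $m$ with
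$f(z_i)=t_i$ for all $i$. Namely, take $f=\sum_i t_i\prod_{j\ne i}l_{ij}$,
where $l_{ij}$ is an affine function equal to $1$ at $z_i$ and to $0$ at
$z_j$.

\medskip
\noindent{\bf Notation.} Define a polynomial $\Delta$ in
$(\bx,w,\ba)\in\K^k\times\K\times\K^k$ by
\begin{equation}\label{delta}
p(\bx+w\ba)=p(\bx)+w\,\Delta(\bx,w,\ba).
\end{equation}
Thus $\Delta(\bx,0,\ba)=d_\bx p(\ba)$. To a polynomial map
$h:\K^k\times\K\to\K^k$ we attach two polynomial self-maps of $\K^{k+2}$,
which differ by the exchange of $u$ and $v$:
\begin{align*}
\vi_h(\bx,u,v)&=\bigl(\bx+v\,h(\bx,v),\;\;
   u+\Delta(\bx,v,h(\bx,v)),\;\; v\bigr),\\
\psi_h(\bx,u,v)&=\bigl(\bx+u\,h(\bx,u),\;\; u,\;\;
   v+\Delta(\bx,u,h(\bx,u))\bigr).
\end{align*}

\begin{defin}
For a linear subspace $E\subset\K^k$, let $H_E$ be the vector space of
polynomial maps $h:\K^k\times\K\to E$ such that $h(\bx+\be,w)=h(\bx,w)$ for
all $\be\in E$. If $h\in H_E$ for some $E$, we call $\vi_h$ and $\psi_h$
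{\it shears}.
\end{defin}

Only two cases will occur. In the first, $E=\K^k$ and $h$ depends on $w$
alone. In the second, $E=\K\be$ is a line and $h=f(\pi(\bx),w)\,\be$, where
$f$ is a polynomial and $\pi:\K^k\to\K^{k-1}$ is a linear map with kernel $E$.

\begin{lemma}[{\bf Shears are automorphisms}]\label{shear}
For $h,h'\in H_E$ we have $F\circ\vi_h=F$ and
$\vi_h\circ\vi_{h'}=\vi_{h+h'}$. Hence $t\mapsto\vi_{th}$ is a $\K_+$-action
on $\K^{k+2}$ preserving $X$, and $\vi_h^{-1}=\vi_{-h}$. The same holds for
$\psi$.
\end{lemma}

\begin{proof}
The first equality is immediate from (\ref{delta}). Both sides of the second
one preserve $v$ and $F$. They also have the same $\bx$-component, because
$h(\bx+vh'(\bx,v),v)=h(\bx,v)$. Since $uv=F+p(\bx)$, their $u$-components
agree where $v\ne0$, and so everywhere. Finally, $\vi_0$ is the identity.
\end{proof}

\begin{rem}\label{group}
The group $\hG\subset\Aut X$ of \cite[\S5]{KaZa} is generated by two families
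of $\K_+$-actions on $X$. The first consists of the lifts, under the
projection $(\bx,u,v)\mapsto(\bx,v)$, of $\K_+$-actions on $\K^{k+1}$ which
preserve the function $v$ and the set $\{v=p(\bx)=0\}$. The second is
obtained by exchanging $u$ and $v$. The action $\vi_{th}$ lifts the action
$(\bx,v)\mapsto(\bx+tv\,h(\bx,v),v)$, which preserves $v$ and fixes the
hyperplane $v=0$ pointwise; symmetrically for $\psi_{th}$. Thus every shear
restricts to an element of $\hG$.
\end{rem}

\section{Transitivity of the group generated by the shears}

In view of Remark~\ref{group}, the next statement contains both the
Transitivity Theorem and its precise form for the group $\hG$.

\begin{thm}\label{main}
Let $(P_1,\dots,P_m)$ and $(Q_1,\dots,Q_m)$ be two $m$-tuples of distinct
points of $\reg X$. Then there is a product $g$ of five shears such that
$g(P_i)=Q_i$ for $i=1,\dots,m$.
\end{thm}

The three steps of the proof are Lemmas \ref{first}--\ref{third}. In each of
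them we write $P_i=(\bx_i,u_i,v_i)$.

\begin{lemma}[{\bf Leaving the hyperplane $u=0$}]\label{first}
For any $P_1,\dots,P_m\in\reg X$ there is a constant vector $\ba\in\K^k$ such
that $u(\vi_\ba(P_i))\ne0$ for all $i$.
\end{lemma}

\begin{proof}
As a function of $\ba$, the coordinate $u(\vi_\ba(P_i))$ is the polynomial
$$
q_i(\ba)=\begin{cases}
p(\bx_i+v_i\ba)/v_i & \text{if } v_i\ne0,\\
u_i+d_{\bx_i}p(\ba) & \text{if } v_i=0.
\end{cases}
$$
It is not identically zero: in the first case because $p\ne0$, and in the
second because $P_i$ is a smooth point. Take any $\ba$ at which the product
$q_1\cdots q_m$ does not vanish.
\end{proof}

\begin{lemma}[{\bf Prescribing the values of $v$}]\label{second}
Let $P_1,\dots,P_m\in X$ be distinct points with all $u_i\ne0$, and let
$c_1,\dots,c_m\in\K$. Then there is a shear $\psi_h$ such that
$v(\psi_h(P_i))=c_i$ for all $i$.
\end{lemma}

\begin{proof}
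Let $p_d$ be the homogeneous part of $p$ of degree $d$. Since $k\ge2$, we can
choose $\be\in\K^k$ outside the hypersurface $p_d=0$ and outside all the
subspaces $\K(\bx_i-\bx_j)$. Let $\pi:\K^k\to\K^{k-1}$ be a linear map with
kernel $\K\be$; it is injective on the set $\{\bx_1,\dots,\bx_m\}$. The pairs
$(\bx_i,u_i)$ are distinct, because $v_i=p(\bx_i)/u_i$. Hence so are the
pairs $(\pi(\bx_i),u_i)$.

The polynomial $t\mapsto p(\bx_i+tu_i\be)$ has the non-zero leading term
$u_i^d\,p_d(\be)\,t^d$, so it takes the value $u_ic_i$ at some $t_i\in\K$.
Choose a polynomial $f$ with $f(\pi(\bx_i),u_i)=t_i$ for all $i$, and put
$h=f(\pi(\bx),w)\,\be$. The point $\psi_h(P_i)$ lies on $X$ and has
$\bx=\bx_i+t_iu_i\be$ and $u=u_i$. Therefore it has $v=p(\bx)/u=c_i$.
\end{proof}

\begin{lemma}[{\bf Reaching the standard position}]\label{third}
Let $P_1,\dots,P_m\in X$ be points for which $v_1,\dots,v_m$ are distinct and
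non-zero. Then there is a polynomial map $b=b(w):\K\to\K^k$ such that
$\vi_b(P_i)=(\bo,\,p(\bo)/v_i,\,v_i)$ for all $i$.
\end{lemma}

\begin{proof}
Interpolating each component, choose $b$ with $b(v_i)=-\bx_i/v_i$ for all
$i$. The point $\vi_b(P_i)$ lies on $X$ and has $\bx=\bo$ and $v=v_i$, whence
$u=p(\bo)/v_i$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Fix distinct non-zero $c_1,\dots,c_m\in\K$ and set
$R_i=(\bo,\,p(\bo)/c_i,\,c_i)$. Apply Lemmas \ref{first}, \ref{second} and
\ref{third} in turn, each time to the current images of the points $P_i$.
These images remain distinct by Lemma~\ref{shear}. Doing the same for the
points $Q_i$, we obtain shears such that
$$
(\vi_b\circ\psi_h\circ\vi_\ba)(P_i)=R_i
=(\vi_{b'}\circ\psi_{h'}\circ\vi_{\ba'})(Q_i),\qquad i=1,\dots,m.
$$
Both $b$ and $b'$ belong to $H_{\K^k}$. So, by Lemma~\ref{shear}, the
automorphism
$$
g=\vi_{-\ba'}\circ\psi_{-h'}\circ\vi_{b-b'}\circ\psi_h\circ\vi_\ba
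$$
sends $P_i$ to $Q_i$ for every $i$.
\end{proof}

\begin{rem}
The map $g$ is an automorphism of the ambient space $\K^{k+2}$ preserving
$F$, and it can be chosen of degree at most $d^5m^3$. Indeed, $\Delta$ has
degree at most $d-1$ in $(\bx,w)$ and at most $d$ in $\ba$. Hence a shear
with $\deg h\le n$ has degree at most $d(n+1)$. We may take $n=0$ for the two
outer factors of $g$, and $n=m-1$ for the three inner ones.
\end{rem}

\begin{rem}
For $m\ge4$, two shears do not suffice to bring every $m$-tuple to a fixed
tuple $(R_1,\dots,R_m)$, however the latter is chosen. To see this, let
$p(\bx_0)=0$, and take a tuple of distinct smooth points with
$P_i=(\bx_0,0,v_i)$ for $i=1,2$ and $P_i=(\bx_0,u_i,0)$ for $i=3,4$, where
$$
v_1-v_2\ne v(R_1)-v(R_2),\qquad u_3-u_4\ne u(R_3)-u(R_4).
$$
The products $\vi_{h'}\circ\psi_h$ and $\vi_{h'}\circ\vi_h$ leave the
difference $v_1-v_2$ unchanged, while $\psi_{h'}\circ\vi_h$ and
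$\psi_{h'}\circ\psi_h$ leave $u_3-u_4$ unchanged. We do not claim that the
number five in Theorem~\ref{main} is minimal.
\end{rem}

\begin{rem}
The hypothesis $k\ge2$ was used only to choose $\be$ in Lemma~\ref{second},
and smoothness of the points only in Lemma~\ref{first}. The case $k=1$, which
is not part of the Transitivity Theorem, is treated in characteristic zero in
\cite[Thm.~0.2(3)]{AKZ}.
\end{rem}

\end{document}
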